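# Rotation factors of minimal actions without linear recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortez, Gambaudo and Maass characterized the rotation factors of a linearly recurrent $\mathbb Z^d$-action on the Cantor set by the convergence of a series over first return vectors. We show that every free minimal $\mathbb Z^d$-action on the Cantor set has well distributed combinatorial data for which the same series characterizes all its rotation factors. We also give a summability criterion for all minimal actions of countable groups, with any homogeneous space of a compact Lie group as target. Finally, for linearly repetitive subshifts over $\mathbb Z^d$, or over any group of polynomial growth, we show that square summability characterizes the measurable eigenvalues.

## 1. Introduction

Let a countable group $\Gamma$ act minimally on a compact metric space $X$, and fix $x_0\in X$. For $U\subset X$ put
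$$\mathcal R_U(y)=\{g: gy\in U\},\qquad \operatorname{Ret}(U)=\{g: U\cap g^{-1}U\ne\emptyset\}.$$
If $U$ is open, minimality gives $\operatorname{Ret}(U)=\mathcal R_U(y)\mathcal R_U(y)^{-1}$ for every $y$. We write $B(r)$ for the closed ball of radius $r$ about the identity. Actions of $\mathbb Z^d$ are written $T^p$. On a torus, $\|\cdot\|$ is the distance to $0$.

We recall the setting of [CGM]. Let $\mathbb Z^d$ act freely and minimally on a Cantor set $X$. *Data* consist of clopen sets $X=C_0\supset C_1\supset\cdots$ with intersection $\{x_0\}$. Put $\mathcal R_n=\mathcal R_{C_n}(x_0)$. The finite set $V_n$ of *first return vectors* of $C_n$ consists of the differences of points of $\mathcal R_n$ whose closed Voronoi cells meet.

For $m\in\mathcal R_{n+1}$, let $P_n(m)$ be the set of points of $\mathcal R_n$ whose nearest point in $\mathcal R_{n+1}$ is $m$. We break ties lexicographically. The data are *well distributed* if, for all $n$,

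- **(W1)** $V_n\subset P_n(m)-P_n(m)$ for all $m\in\mathcal R_{n+1}$;
- **(W2)** $P_n(m)=m+P_n(0)$ for all $m\in\mathcal R_{n+2}$.

A homomorphism $c:\mathbb Z^d\to\mathbb T^k$ is a *topological rotation factor* if some continuous $f:X\to\mathbb T^k$ satisfies $f\circ T^p=f+c(p)$ for all $p$. Measurable rotation factors are defined likewise. Put
$$l_n(c)=\max_{v\in V_n}\|c(v)\|.$$
The two cases treated in [CGM] are $c(p)=(\theta_1p_1,\dots,\theta_dp_d)$ and $c(p)=\theta\cdot p$. In the second case we write $l_n(\theta)$, and call $\theta$ a continuous eigenvalue if $c$ is a topological rotation factor.

### Known results

The main theorem of [CGM] says that $\sum l_n(c)<\infty$ is necessary for a topological rotation factor when the data are well distributed. It is sufficient when the action is linearly recurrent and the data are adapted to it. Coronel [Co] extended this to cocycles over Delone systems, again with an equivalence in the linearly repetitive case.

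Without linear recurrence, the known equivalences use more information than first return vectors.

- Frank and Sadun [FS, Theorem 4.1] treat a class of fusion tilings of $\mathbb R^d$. They use all displacements between equal supertiles inside a higher supertile.
- Durand, Frank and Maass [DFM, Theorem 2] treat all minimal Cantor $\mathbb Z$-systems. They use the partial sums of tower heights prescribed by the order of a Bratteli diagram.
- Berthé, Cecchi Bernales and Espinoza [BCE] treat primitive recognizable $S$-adic $\mathbb Z$-subshifts. They use sums of heights with correction terms.

For linearly recurrent $\mathbb Z$-systems, measurable eigenvalues are characterized by square summability [CDHM, BDM]. There is also a measurable criterion for $\mathbb Z$-systems of finite rank [DFM]. In higher dimension, measurable eigenvalues are understood for self-affine tilings, where they are all continuous [So].

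### New results

The first theorem removes linear recurrence from [CGM] and keeps the series unchanged.

**Theorem A.** *Every free minimal $\mathbb Z^d$-action on the Cantor set has well distributed data, at any prescribed point $x_0$, such that the following are equivalent for every $k$ and every homomorphism $c:\mathbb Z^d\to\mathbb T^k$:*

- *(a) $c$ is a topological rotation factor;*
- *(b) $\sum_n l_n(c)<\infty$;*
- *(c) $\limsup_n l_n(c)<1/200$.*

The data do not depend on $c$. They must be chosen, because (b) does not imply (a) for arbitrary well distributed data (Remark 5). To our knowledge Theorem A is new even for $d=1$. There it says that the heights of suitable towers determine the continuous eigenvalues, with no information about their order.

For the second theorem, $\Gamma$ is any countable group and $X$ any minimal compact metric $\Gamma$-space. Let $(U_n)$ be a decreasing basis of open neighbourhoods of $x_0$, and let $F_n\subset\Gamma$ be finite and nonempty. Call $(U_n,F_n)$

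- *visible*, with lag $s\ge1$, if for all $n$ and $g\in F_n$ there is $h\in\Gamma$ with $hU_{n+s}\cup ghU_{n+s}\subset U_n$;
- *generating* if for all $n$, each $g\in\mathcal R_{U_n}(x_0)$ is a product $g_ng_{n+1}\cdots g_m$ with $g_j\in F_j$.

**Theorem B.** *Every minimal action admits a sequence $(U_n,F_n)$ that is both visible and generating.*

*Let $\rho:\Gamma\to O(N)$ be a homomorphism and $v\in\mathbb R^N$. For a sequence $v_j\to v$ put*
$$\delta_j=|v_{j+1}-v_j|+\max_{g\in F_j}|\rho(g)v_j-v_j|,\qquad \Delta_n=\sum_{j\ge n}\delta_j .$$

1. *Suppose $(U_n,F_n)$ is visible with lag $s$, and $f:X\to\mathbb R^N$ is continuous and $\rho$-equivariant with $f(x_0)=v$. Then some sequence $v_j\to v$ satisfies $\Delta_n\le(s+\frac12)N\operatorname{diam}f(U_n)$ for all $n$.*
2. *Suppose $(U_n,F_n)$ is generating and $\sum\delta_j<\infty$ for some sequence $v_j\to v$. Then such an $f$ exists, and $\operatorname{diam}f(U_n)\le2\Delta_n$.*
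3. *For a continuous $f:X\to O(N)$ with $f(gx)=\rho(g)f(x)$ to exist, the condition*
$$\sum_n\max_{g\in F_n}|\rho(g)-I|<\infty$$
*is necessary if $(U_n,F_n)$ is visible and sufficient if it is generating.*

Part 3 covers rotations on all compact Lie groups. Parts 1 and 2 cover their homogeneous spaces, each of which is an orbit of an orthogonal representation. By the Peter–Weyl theorem, they determine the whole maximal equicontinuous factor.

For characters of $\mathbb Z^d$, Theorem B is close to [FS, DFM]. The new content is the treatment of arbitrary groups and noncommutative targets, with a two-sided estimate. The centres $v_j$ cannot always be taken constant (Example 2).

For the third theorem, $\Gamma$ is $\mathbb Z^d$ with the Euclidean norm, or a finitely generated group of polynomial growth with a word length. Let $X\subset\mathcal A^\Gamma$ be a subshift on a finite alphabet, with $(gx)(h)=x(hg)$. Let $\mathcal P_n$ be the partition of $X$ according to the restriction to $B(2^n)$, and let $U_n$ be the atom containing $x_0$. The subshift is *linearly repetitive*, with constant $L\ge1$, if $\mathcal R_A(x)\cap B(L2^n)\neq\emptyset$ for all $n\ge0$, $A\in\mathcal P_n$ and $x\in X$. It is then minimal and has a unique invariant probability measure $\mu$ (see Lemma 6).

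**Theorem C.** *Let $X$ be linearly repetitive with constant $L$, and fix $M\ge8L$. For a character $\chi:\Gamma\to S^1$ put*
$$\ell_n=\max\{|\chi(g)-1|:\ g\in\operatorname{Ret}(U_n),\ |g|\le M2^n\}.$$

1. *$\chi$ has a continuous eigenfunction if and only if $\sum\ell_n<\infty$.*
2. *$\chi$ has an eigenfunction in $L^2(\mu)$ if and only if $\sum\ell_n^2<\infty$.*
3. *Suppose $\Gamma=\mathbb Z^d$ acts freely, and define $l_n(c)$ using the first return vectors of $U_n$. Then $c$ is a topological rotation factor if and only if $\sum l_n(c)<\infty$. It is a measurable rotation factor if and only if $\sum l_n(c)^2<\infty$.*

To our knowledge, the measurable criterion was known only for $\Gamma=\mathbb Z$. The two series need not converge together, already in that case [BDM].

## 2. Proof of Theorem B

We use two classical objects of convex geometry [Sch]. For a nonempty bounded $K\subset\mathbb R^N$, let $h_K(u)=\sup_{y\in K}\langle y,u\rangle$. With $\sigma$ the uniform probability measure on the unit sphere, put
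$$w(K)=\int h_K\,d\sigma,\qquad \operatorname{st}(K)=N\int h_K(u)\,u\,d\sigma(u).$$
These are half the mean width and the Steiner point of the closed convex hull of $K$.

**Lemma 1.** *We have $0\le w(K)\le\frac12\operatorname{diam}K$. For $A\in O(N)$, we have $w(AK)=w(K)$ and $\operatorname{st}(AK)=A\operatorname{st}(K)$. If $\emptyset\ne K'\subset K$, then*
$$|\operatorname{st}(K)-\operatorname{st}(K')|\le N\,\big(w(K)-w(K')\big).$$
*In particular, $|\operatorname{st}(K)-a|\le\frac N2\operatorname{diam}K$ for $a\in K$.*

*Proof.* The first claim follows from $0\le h_K(u)+h_K(-u)\le\operatorname{diam}K$. The second follows from the invariance of $\sigma$, and the third from $h_K-h_{K'}\ge0$. For the last, note that $\operatorname{st}(\{a\})=a$ and $w(\{a\})=0$. ∎

**Existence.** Give $\Gamma$ a symmetric subadditive length with finite balls. By minimality and compactness, there are radii $R_n\uparrow\infty$ with $\mathcal R_{U_n}(y)\cap B(R_n)\ne\emptyset$ for all $y\in X$. We claim:
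$$\text{if }F_n\supset\operatorname{Ret}(U_n)\cap B(2R_{n+1})\text{ for all }n,\text{ then }(U_n,F_n)\text{ is generating.}\tag{1}$$

Let $y=gx_0\in U_n$, and take $m>n$ with $R_m\ge|g|$. For $n\le j\le m$ choose $a_j\in B(R_j)$ with $a_jy\in U_j$, taking $a_n=e$ and $a_m=g^{-1}$. Then $g_j=a_ja_{j+1}^{-1}$ lies in $\operatorname{Ret}(U_j)\cap B(2R_{j+1})$, and $g_n\cdots g_{m-1}=g$. This proves (1).

Now take $F_n=\operatorname{Ret}(U_n)\cap B(2R_{n+1})$ and choose the neighbourhoods inductively. The finite set $F_n$ is known before $U_{n+2}$ is chosen. For each $g\in F_n$, minimality gives $h$ with $hx_0\in U_n\cap g^{-1}U_n$. So every sufficiently small choice of $U_{n+2}$ gives visibility with lag $2$.

**Part 1.** Put $K_j=f(U_j)$, $v_j=\operatorname{st}(K_j)$ and $w_j=w(K_j)$. By Lemma 1, $v_j\to v$, $w_j\downarrow0$, and $|v_{j+1}-v_j|\le N(w_j-w_{j+1})$.

For $g\in F_j$, take $h$ as in the definition of visibility. Both $\rho(h)K_{j+s}$ and $\rho(gh)K_{j+s}$ lie in $K_j$. Hence both $\rho(h)v_{j+s}$ and $\rho(g)\rho(h)v_{j+s}$ are within $N(w_j-w_{j+s})$ of $v_j$. Since $\rho(g)$ is an isometry,
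$$\delta_j\le N(w_j-w_{j+1})+2N(w_j-w_{j+s}).$$
Summing gives $\Delta_n\le(2s+1)Nw_n\le(s+\frac12)N\operatorname{diam}K_n$.

**Part 2.** For $g_j\in F_j$ and $y\in\mathbb R^N$ we have $|\rho(g_j)y-v_j|\le|y-v_{j+1}|+\delta_j$. Given $g\in\mathcal R_{U_n}(x_0)$, write $g=g_n\cdots g_m$. Apply this inequality for $j=m,\dots,n$, starting from $|v-v_{m+1}|\le\Delta_{m+1}$. We obtain $|\rho(g)v-v_n|\le\Delta_n$.

It follows that $|\rho(g)v-\rho(g')v|\le2\Delta_n$ whenever $gx_0$ and $g'x_0$ lie in a common translate of $U_n$. These translates form an open cover of $X$, which has a Lebesgue number. So $gx_0\mapsto\rho(g)v$ is well defined and uniformly continuous on a dense orbit. Its continuous extension is the required $f$.

**Part 3.** Let $\Gamma$ act by left multiplication on $N\times N$ matrices with the Hilbert–Schmidt norm, and take $v=I$. Sufficiency is Part 2 with $v_j=I$. For necessity, multiply $f$ on the right so that $f(x_0)=I$, and apply Part 1. Since $v_j\to I$, we have $|\rho(g)-I|\le2|\rho(g)v_j-v_j|$ for all large $j$ and all $g$. ∎

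**Example 2 (the centres must move).** Let $\Gamma$ be the group of maps $t\mapsto\pm t+q$, $q\in\mathbb Q$, of $X=\mathbb T$. The map $f(t)=e^{2\pi it}$ is equivariant for the natural $\rho:\Gamma\to O(2)$. Take $x_0=0$ and $U_n=(-1/n,2/n)$ for $n\ge4$, and put $d_n=2/(n(n+1))$. Let $F_n$ consist of the reflection $\iota_n(t)=1/n-t$ and the rotations by multiples of $1/(n+1)!$ of absolute value at most $d_n$.

This sequence is visible with lag $1$, because $\iota_nU_n=U_n$ and $3/n-d_n>3/(n+1)$.

It is also generating. By the greedy algorithm, a rotation by a multiple of $1/m!$ of absolute value less than $d_n+\dots+d_{m-1}=2/n-2/m$ lies in $F_n\cdots F_{m-1}$. For rational $q\in U_n$ and large $m$, this applies to both $q$ and $q-1/m$. The reflection $t\mapsto q-t$ is $\iota_m$ followed by the rotation by $q-1/m$.

Nevertheless, the constant choice $v_n=f(0)$ gives $\delta_n\ge|e^{2\pi i/n}-1|$, which is not summable.

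## 3. Proof of Theorem A

Call a clopen set $U$ *$r$-dense* if, for every $y\in X$, the set $\mathcal R_U(y)$ meets every closed ball of radius $r$ in $\mathbb R^d$. Call it *$D$-separated* if all nonzero vectors of $\operatorname{Ret}(U)$ have length at least $D$. Every nonempty clopen set is $r$-dense for some $r$. By freeness, small enough clopen neighbourhoods of a point are $D$-separated. Put
$$\eta=\tfrac1{100},\qquad E(U)=\{\theta\in\mathbb R^d:\ \|\theta\cdot p\|\le\eta\text{ for all }p\in\operatorname{Ret}(U)\}.$$

The idea is to cut rare holes in a sparse set of return times and to place two points in each hole. In this way any prescribed finite set of long return vectors becomes a set of first return vectors.

### 3.1. Two lemmas

The first lemma uses the classical Gottschalk–Hedlund argument.

**Lemma 3.** *If $U$ is nonempty and open, every $\theta\in E(U)$ is a continuous eigenvalue.*

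*Proof.* Let $Y\subset X\times\mathbb T$ be a minimal set for the action $(x,t)\mapsto(T^px,t+\theta\cdot p)$. It projects onto $X$. Let $H$ be the group of $a\in\mathbb T$ such that translation by $a$ in the second coordinate preserves $Y$. These translations commute with the action. So if $(x,t)$ and $(x,t+a)$ both lie in $Y$, then $a\in H$ by minimality.

Fix $(x,t)\in Y$ with $x\in U$. For $a\in H$, the point $(x,t+a)$ lies in the orbit closure of $(x,t)$. Thus $a$ is a limit of values $\theta\cdot p$ with $p\in\operatorname{Ret}(U)$, and $\|a\|\le\eta$. A subgroup of $\mathbb T$ contained in this arc is trivial. So the compact set $Y$ is the graph of a function, which is continuous and equivariant. ∎

**Lemma 4.** *Let $U$ be $r$-dense and $M>2r$. Let $\beta\in\mathbb R^d$ satisfy $2\eta+r|\beta|<\frac12$, and suppose $\|\beta\cdot p\|\le2\eta$ for all $p\in\operatorname{Ret}(U)\cap B(M)$. Then $|\beta|\le2\eta/(M-2r)$.*

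*Proof.* Assume $\beta\ne0$. For $0\le t\le M-r$, some $p\in\operatorname{Ret}(U)\cap B(M)$ lies within $r$ of $t\beta/|\beta|$. Hence $\big\|t|\beta|\big\|\le2\eta+r|\beta|<\frac12$. By continuity, the real number $t|\beta|$ stays below $\frac12$ on this interval. Taking $t=M-r$ gives $(M-r)|\beta|\le2\eta+r|\beta|$. ∎

### 3.2. Construction of the data

We build clopen neighbourhoods of $x_0$,
$$X=C_0=U_1\supset C_1\supset U_2\supset C_2\supset\cdots,$$
and numbers $r_n$ such that $U_n$ is $r_n$-dense. Start with $r_1=\sqrt d$. Given $C_{n-1}$, $U=U_n$ and $r=r_n$, make the following five choices in order.

**(i) A separation constant.** For $v\in V_{n-1}$, the set $C_{n-1}\cap T^{-v}C_{n-1}$ is nonempty, hence $r(v)$-dense for some $r(v)$. Choose $D>2\max_{v\in V_{n-1}}(r(v)+|v|)$.

**(ii) A cage.** Let $Q\subset\mathcal R_U(x_0)$ consist of $0$ and one point within $r$ of each of $\pm te_1,\dots,\pm te_d$. For large $t$, the points of $Q$ are at least $D$ apart and $0$ is interior to their convex hull. The Voronoi cell of $0$ in $Q$ is then bounded. Choose $A\ge D$ such that $B(A)$ contains both $Q$ and this cell.

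**(iii) A sparse set.** Choose a $4A$-separated clopen neighbourhood $S$ of $x_0$ of diameter at most $1/n$. Take it small enough that $T^qS\subset U$ for all $q\in Q$, and that $\mathcal R_{C_{n-1}}(y)\cap B(A)$ is the same for all $y\in S$.

**(iv) A scale.** Choose $R=R_n\ge\max(r,2A)$ so large that $S$ is $R$-dense and
$$\|\theta\cdot p\|\le\eta\ \text{ for all }p\in\operatorname{Ret}(U)\cap B(3R)\quad\Longrightarrow\quad\operatorname{dist}(\theta,E(U))<\frac1{4r}.\tag{2}$$
This is possible by compactness of $\mathbb T^d$. Indeed, the sets of $\theta$ defined by the left side are closed and $\mathbb Z^d$-periodic, and they decrease to $E(U)$ as $R\to\infty$.

**(v) Holes.** Put
$$G_n=\{g\in\operatorname{Ret}(U):R\le|g|\le9R\}.$$
For each $g\in G_n$ choose $z_g\in U\cap T^{-g}U$. Nonempty open sets are uncountable, so we may require $x_0$ and the points $z_g$ to lie in pairwise distinct orbits. By freeness, there are pairwise disjoint clopen neighbourhoods $Z_g\subset U\cap T^{-g}U$ of the $z_g$ whose union $Z$ is $30R$-separated and satisfies $\mathcal R_Z(x_0)\cap B(11R)=\emptyset$.

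Now define $r_{n+1}=14R$ and
$$U_{n+1}=\{y\in S:\ \mathcal R_Z(y)\cap B(11R)=\emptyset\},$$
$$C_n=\bigcup_{q\in Q}T^qU_{n+1}\ \cup\ \bigcup_{g\in G_n}(Z_g\cup T^gZ_g).$$
These sets are clopen, and $x_0\in U_{n+1}\subset C_n\subset U_n$. By (iii), $\bigcap_n C_n=\{x_0\}$.

### 3.3. Properties of the data

**The set $U_{n+1}$ is $14R$-dense.** Fix $y\in X$ and $b\in\mathbb R^d$. If $\operatorname{dist}(b,\mathcal R_Z(y))>12R$, take a point of $\mathcal R_S(y)$ within $R$ of $b$. It belongs to $\mathcal R_{U_{n+1}}(y)$. Otherwise $b$ is within $12R$ of some $a\in\mathcal R_Z(y)$. Move $b$ by at most $13R$ onto the sphere of radius $13R$ about $a$. Since $Z$ is $30R$-separated, the first case applies to the new point.

**The structure of $\mathcal R_n$.** This set is a union of clusters of two kinds:

- cages $m+Q$, with $m\in\mathcal R_{U_{n+1}}(x_0)$;
- pairs $\{a,a+g\}$, with $g\in G_n$ and $a\in\mathcal R_{Z_g}(x_0)$.

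Distinct points $m$ are at least $4A$ apart. Distinct points $a$ are at least $30R$ apart, and each $a$ determines its $g$. Every $m$ is more than $11R$ from every $a$. Since $Q\subset B(A)$, $|g|\le9R$ and $R\ge2A$, it follows that
$$\mathcal R_n\cap(m+B(2A))=m+Q,\qquad \mathcal R_n\cap(a+B(10R))=\{a,a+g\}.\tag{3}$$
In particular $C_n$ is $D$-separated.

By (3), the nearest points of $\mathcal R_n$ to $a+g/2$ are $a$ and $a+g$. Their Voronoi cells therefore meet. The orbit of $x_0$ visits every $Z_g$, so
$$G_n\subset V_n.\tag{4}$$

**Condition (W1) at level $n-1$.** Let $m\in\mathcal R_n$. Since $C_n$ is $D$-separated, $P_{n-1}(m)$ contains all points of $\mathcal R_{n-1}$ at distance less than $D/2$ from $m$. By (i), these include a pair $p,p+v$ for each $v\in V_{n-1}$.

**Condition (W2) at level $n-1$.** Let $m\in\mathcal R_{n+1}$. Then $T^mx_0\in U_{n+1}$, so $m$ is the centre of a cage. By (ii), $P_{n-1}(m)\subset m+B(A)$. For a point of this ball, all nearest points of $\mathcal R_n$ lie in $m+B(2A)$, hence in $m+Q$ by (3). The lexicographic order is translation invariant. So $P_{n-1}(m)-m$ is determined by $Q$ and $\mathcal R_{C_{n-1}}(T^mx_0)\cap B(A)$. By (iii), it does not depend on $m$.

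Thus the data are well distributed.

### 3.4. The equivalences

**(a)⇒(b).** This is the necessity statement of [CGM], and it also follows from Theorem B. By (W2) and minimality, $T^pC_{n+2}\subset C_n$ for every $p\in P_n(0)$. By (W1), $(C_n,V_n)$ is therefore visible with lag $2$. Apply Theorem B(3) with $\mathbb T^k\subset O(2k)$.

**(b)⇒(c)** is immediate.

**(c)⇒(a).** The argument is in the spirit of the characterizing sequences of Bíró, Deshouillers and Sós [BDS]. Treating each coordinate of $c$ separately, we may assume $c(p)=\theta\cdot p$. Then $l_n(\theta)\le\eta/2$ for all large $n$, and we consider only such $n$.

Let $g\in\operatorname{Ret}(U_n)\cap B(3R_n)$, and take $y$ with $y,T^gy\in U_n$. Since $U_n$ is $R_n$-dense, there is $p\in\mathcal R_{U_n}(y)$ with $4R_n\le|p|\le6R_n$. Both $p$ and $p-g$ lie in $G_n$. By (4), $\|\theta\cdot g\|\le\eta$.

By (2), there is $\theta_n\in E(U_n)$ with $|\theta-\theta_n|<1/(4r_n)$. Lemma 4, with $\beta=\theta-\theta_n$ and $M=3R_n$, improves this to
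$$|\theta-\theta_n|\le\frac{2\eta}{3R_n-2r_n}\le\frac{2\eta}{R_n}.$$

Now put $\beta=\theta_n-\theta_{n+1}$. Both terms belong to $E(U_{n+1})$, so $\|\beta\cdot p\|\le2\eta$ on all of $\operatorname{Ret}(U_{n+1})$. Since $r_{n+1}=14R_n\le R_{n+1}$,
$$2\eta+r_{n+1}|\beta|\le2\eta+28\eta+2\eta<\tfrac12 .$$
Lemma 4 with $M\to\infty$ gives $\beta=0$.

So $(\theta_n)$ is eventually constant. It converges to $\theta$ because $R_n\to\infty$. Hence $\theta\in E(U_n)$ for large $n$, and Lemma 3 finishes the proof. ∎

**Remark 5.** Suppose the action has infinitely many continuous eigenvalues modulo $\mathbb Z^d$. Then (b)⇒(a) fails for some well distributed data.

Indeed, there are nonzero continuous eigenvalues arbitrarily close to $0$. Choose $C_1,\theta_1,C_2,\theta_2,\dots$ in turn, with each $\theta_j$ a continuous eigenvalue, so that
$$0<|\theta_{j+1}|<|\theta_j|/3,\qquad l_n(\theta_j)\le2^{-n-j}\quad(n,j\ge1).$$
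Taking $C_n$ small gives well distribution and, by continuity of the eigenfunctions, the inequalities with $j<n$. Taking $\theta_j$ small gives those with $n\le j$. The uncountably many subsums $\theta$ of $\sum_j\theta_j$ all satisfy $\sum_n l_n(\theta)<\infty$. Only countably many of them are eigenvalues.

## 4. Proof of Theorem C

The group $\Gamma$ is amenable, so $X$ has an invariant probability measure $\mu$. By the theorems of Gromov and Bass–Guivarc'h, balls are doubling: $\#B(2r)\le C\,\#B(r)$ for $r\ge1$. In this section $C$ denotes a constant, depending only on $\Gamma$, $L$ and $M$, which may change from line to line. We use the following fact repeatedly:

> $(*)$ If $m\ge n$ and $|g|\le2^m$, the $\mathcal P_{m+1}$-atom of $x$ determines the $\mathcal P_n$-atom of $gx$.

Put $F_n=\operatorname{Ret}(U_n)\cap B(M2^n)$ and $R_n=L2^n$. Fix an integer $a$ with $2^{a-1}\ge M$. For $g\in F_n$, the set $U_n\cap g^{-1}U_n$ is a nonempty union of atoms of $\mathcal P_{n+a}$. Linear repetitivity therefore gives:
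$$\text{for each }x\in X\text{ there is }p\in B(L2^{n+a})\text{ with }px,\ gpx\in U_n.\tag{5}$$

### 4.1. Continuous eigenfunctions

By (1), $(U_n,F_n)$ is generating. By (5) with $x=x_0$, together with $(*)$, it is visible with lag $2a$. Part 1 follows from Theorem B(3).

### 4.2. Square summability is necessary

We use a martingale argument, as in [CDHM]. Let $0\neq f\in L^2(\mu)$ satisfy $f\circ g=\chi(g)f$ for all $g$. Put $f_n=\mathbb E[f\mid\mathcal P_n]$ and $d_n=\|f_{n+1}-f_{n-1}\|_2$. Then $f_n\to f$ in $L^2$ and $\sum d_n^2\le2\|f\|_2^2$.

Let $|h|\le2^{n-1}$. By $(*)$, the partition $h^{-1}\mathcal P_n$ refines $\mathcal P_{n-1}$ and is refined by $\mathcal P_{n+1}$. So both $f_n$ and $\bar\chi(h)f_n\circ h=\mathbb E[f\mid h^{-1}\mathcal P_n]$ are within $d_n$ of $f_{n-1}$ in $L^2$.

Put $M'=1+2M+L2^{a+1}$. Every element of $B(M'2^n)$ is a product of boundedly many elements of $B(2^{n-1})$. Hence
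$$\|\bar\chi(k)f_n\circ k-f_n\|_2\le Cd_n\qquad\text{for }k\in B(M'2^n).\tag{6}$$

Fix $g\in F_{n+1}$ and $x\in X$, and write $\Phi_x(k)=\bar\chi(k)f_n(kx)$. Take $p$ from (5) at level $n+1$. For $h\in B(2^n)$, fact $(*)$ gives $f_n(hgpx)=f_n(hpx)$. That is, $\Phi_x(hgp)=\bar\chi(g)\Phi_x(hp)$. Therefore
$$|\chi(g)-1|\,|f_n(x)|\le|\Phi_x(hp)-f_n(x)|+|\Phi_x(hgp)-f_n(x)|.$$
Square and sum over $h\in B(2^n)$:
$$\#B(2^n)\,|\chi(g)-1|^2|f_n(x)|^2\le4\sum_{k\in B(M'2^n)}|\Phi_x(k)-f_n(x)|^2 .$$
Integrating, and using (6) and doubling, gives $\ell_{n+1}\|f_n\|_2\le Cd_n$. Since $\|f_n\|_2\to\|f\|_2>0$, we conclude that $\sum\ell_n^2<\infty$.

### 4.3. An averaging lemma

The next lemma is a scale-invariant version of the Lagarias–Pleasants estimate for patch frequencies [LP]. Write $\operatorname{osc}\phi=\max\phi-\min\phi$.

**Lemma 6.** *There are $b\in\mathbb N$ and $0<\lambda<1$ with the following property. For every $n,j\ge0$ and every real $\mathcal P_n$-measurable $\phi$, some probability measure $\nu$ on $B(2^{n+jb})$ satisfies*
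$$\operatorname{osc}\Big(\sum_g\nu(g)\,\phi\circ g\Big)\le\lambda^j\operatorname{osc}\phi.$$
*In particular, $\mu$ is unique.*

*Proof.* Choose $b$ with $2^{b-1}\ge2L+1$. Let $\phi'$ be the average of $\phi\circ g$ over $g\in B(2^{n+b-1})$. It is $\mathcal P_{n+b}$-measurable. We may assume $\min\phi=0$ and $\max\phi=1$.

The function $\sum_{h\in B(2^n)}\phi\circ h$ is constant on each atom of $\mathcal P_{n+1}$. Fix one such atom. Replacing $\phi$ by $1-\phi$ if necessary, we may assume that the value there is at least $\frac12\#B(2^n)$.

Every $x$ is sent into this atom by some $g\in B(2L2^n)$, and $B(2^n)g\subset B(2^{n+b-1})$. By doubling,
$$1\ge\phi'(x)\ge\frac{\#B(2^n)}{2\,\#B(2^{n+b-1})}\ge1-\lambda$$
for some $\lambda<1$ independent of $n$. Thus $\operatorname{osc}\phi'\le\lambda\operatorname{osc}\phi$.

Iterate this $j$ times. The radii used add up to at most $2^{n+jb}$. Finally, averaging preserves the integral against every invariant measure, so all invariant probability measures agree on $\phi$. ∎

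### 4.4. Square summability is sufficient

Assume $\sum\ell_n^2<\infty$, and put $\varepsilon_n=\ell_n+\ell_{n+1}$. As in [BDM], we centre the phase increments of approximate eigenfunctions and show that they are almost orthogonal. Steiner points and Lemma 6 take the place of towers and their Markov chain.

**Step 1: approximate eigenfunctions.** Put
$$K_n(x,t)=\{\bar\chi(g):\ |g|\le t,\ gx\in U_n\}\subset\mathbb C=\mathbb R^2.$$
For $R_n\le t\le4R_n$ this set is nonempty. Its diameter is at most $\ell_n$, because $g'g^{-1}\in F_n$ for any two of the elements $g,g'$ involved. Define
$$u_n(x)=\frac1{R_n}\int_{R_n}^{2R_n}\operatorname{st}\big(K_n(x,t)\big)\,dt .$$
This function is $\mathcal P_{n+a}$-measurable. By Lemma 1, $u_n(x)$ is within $\ell_n$ of each point of $K_n(x,R_n)$. Both $K_n(x,R_n)$ and $K_{n+1}(x,R_{n+1})$ lie in $K_n(x,4R_n)$. Hence
$$\big||u_n|-1\big|\le\ell_n,\qquad|u_{n+1}-u_n|\le2\varepsilon_n.\tag{7}$$

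Let $\tau=|h|\le R_n$. Write $K(t)=K_n(x,t)$ and $K'(t)=\bar\chi(h)K_n(hx,t)$. Then
$$K(t)\cup K'(t)\subset K(t+\tau)\subset K'(t+2\tau).$$
By Lemma 1,
$$|\operatorname{st}K'(t)-\operatorname{st}K(t)|\le2\big[w(K(t+\tau))-w(K(t))\big]+2\big[w(K'(t+2\tau))-w(K'(t))\big].$$
All the values of $w$ here lie in $[0,\ell_n/2]$. After cancellation, the integrals of the two brackets over $[R_n,2R_n]$ are at most $\tau\ell_n/2$ and $\tau\ell_n$. Thus
$$|u_n(hx)-\chi(h)u_n(x)|\le3\ell_n|h|/R_n\qquad\text{for }|h|\le R_n.\tag{8}$$

**Step 2: phase increments.** Fix $n_0$ with $\varepsilon_n\le1/10$ for all $n\ge n_0$. For such $n$, (7) gives $|u_{n+1}/u_n-1|\le1/4$. Using the principal argument, put
$$\phi_n=\operatorname{Arg}(u_{n+1}/u_n),\qquad\psi_n=\phi_n-\int\phi_n\,d\mu .$$
The function $\psi_n$ is $\mathcal P_{n+a+1}$-measurable. The factor $\chi(h)$ cancels in the quotient $u_{n+1}/u_n$, so (7) and (8) give
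$$\|\psi_n\|_\infty\le C\varepsilon_n,\qquad\|\psi_n\circ h-\psi_n\|_\infty\le C\varepsilon_n|h|2^{-n}.\tag{9}$$
The second bound holds for all $h$, since for $|h|>R_n$ it follows from the first.

**Step 3: almost orthogonality.** Let $m\ge n\ge n_0$ and $j=\lfloor(m-n)/(2b)\rfloor$. Apply Lemma 6 to $\psi_n$, which has mean zero. We get a probability measure $\nu$ on $B(2^{n+a+1+jb})$ with $\|\sum_g\nu(g)\psi_n\circ g\|_\infty\le C\lambda^j\varepsilon_n$. By invariance of $\mu$,
$$\int\psi_n\psi_m\,d\mu=\int\Big(\sum_g\nu(g)\psi_n\circ g\Big)\psi_m\,d\mu+\sum_g\nu(g)\int(\psi_n\circ g)(\psi_m\circ g-\psi_m)\,d\mu .$$
With (9), this gives
$$\Big|\int\psi_n\psi_m\,d\mu\Big|\le C\varepsilon_n\varepsilon_m\big(\lambda^j+2^{n+jb-m}\big)\le C\varepsilon_n\varepsilon_m\kappa^{m-n},$$
where $\kappa=\max(\lambda^{1/(2b)},2^{-1/2})<1$. Since $2\varepsilon_n\varepsilon_m\le\varepsilon_n^2+\varepsilon_m^2$, it follows that
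$$\Big\|\sum_{n=p}^q\psi_n\Big\|_2^2\le C\sum_{n=p}^q\varepsilon_n^2\qquad(q\ge p\ge n_0).$$
So $\sum\psi_n$ converges in $L^2(\mu)$.

**Step 4: the eigenfunction.** By Step 3, the functions
$$\tilde u_m=\frac{u_{n_0}}{|u_{n_0}|}\exp\Big(i\sum_{n=n_0}^{m-1}\psi_n\Big)$$
converge in $L^2(\mu)$ to a function $f$ with $|f|=1$. Each $\tilde u_m$ is a constant multiple of $u_m/|u_m|$. By (7) and (8), $\|\tilde u_m\circ h-\chi(h)\tilde u_m\|_\infty\to0$ for every $h$. Hence $f\circ h=\chi(h)f$ almost everywhere. This proves Part 2.

### 4.5. First return vectors

Let $\Gamma=\mathbb Z^d$ act freely. Working coordinate by coordinate, take $c(p)=\theta\cdot p$ and $\chi(p)=e^{2\pi i\theta\cdot p}$. It suffices to show that $l_n(\theta)\le C\ell_n$ and $\ell_n\le Cl_n(\theta)$ for large $n$.

The set $U_n$ is $(L2^n+\sqrt d)$-dense. Its first return vectors have length at most twice this radius, so they lie in $F_n$ for large $n$. This gives the first inequality.

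For the second we use the standard repulsion property: $U_n$ is $2^n/(2L)$-separated. To prove it, let $y,T^vy\in U_n$ with $v\neq0$, and choose $j\ge0$ with $|v|\le2^j\le2|v|$. We have $y(p)=y(p+v)$ for $|p|\le2^n$. Every $x\in X$ agrees on $B(2^j)$ with some $T^py$ with $|p|\le L2^j$. If $L2^j\le2^n$, this forces $x(0)=x(v)$ for all $x\in X$. Then $T^v$ is the identity, contrary to freeness. So $2|v|\ge2^j>2^n/L$.

Now write $g\in F_n$ as $q-p$ with $p,q\in\mathcal R_{U_n}(x_0)$. The Voronoi cells meeting the segment $[p,q]$ have their centres in a ball of radius $C2^n$. By separation, there are boundedly many of them. Since the segment is connected, a chain of neighbouring cells among these joins $p$ to $q$. So $g$ is a sum of boundedly many first return vectors, and $\ell_n\le Cl_n(\theta)$. This proves Part 3. ∎
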